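\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\dcal}{\mathcal D}
\newcommand{\lcal}{\mathcal L}
\newcommand{\rcal}{\mathcal R}
\newcommand{\ncal}{\mathcal N}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Asymptotic expansions for random zeros]{Asymptotic expansions of the variance and cumulants of random zeros in every codimension}
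\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the common zeros of independent Gaussian holomorphic sections of powers of a positive line bundle on a compact K\"ahler manifold. In every codimension, the variance and all higher cumulants of smooth linear statistics are shown to have complete asymptotic expansions. Shiffman proved this for the variance in codimension one. We also prove his conjecture that the variance of the number of zeros in a smooth domain has a complete expansion. For both variances we compute the first two coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a Gaussian analytic function fluctuate much less than independent points do. In one variable this was quantified by Forrester--Honner \cite{FH}, Sodin--Tsirelson \cite{ST} and Nazarov--Sodin \cite{NS1,NS2}. For sections of powers of a positive line bundle, Shiffman--Zelditch found the leading term of the variance, in every codimension, for the volume of the zero set in a domain \cite{SZ1} and for the integral of a smooth form over the zero set \cite{SZ2}. Guo \cite{G} recently proved that both statistics are asymptotically normal in every codimension, and found the leading term of the variance of weighted volumes.

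Less is known beyond the leading order. Shiffman \cite{Sh} obtained a complete expansion of the variance of smooth statistics of the zeros of a single section. He conjectured \cite[\S5]{Sh} that the variance of the number of common zeros in a smooth domain has an expansion as well. In this article we extend his theorem to all codimensions and all cumulants, and we prove the conjecture.

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold $M$ of dimension $m$. If $e_L$ is a local holomorphic frame and $\phi=-\log|e_L|_h^2$, the K\"ahler form is $\om=\frac i2\ddbar\phi$ and the volume form is $\Omega=\om^m/m!$. The $L^2$ inner product defined by $h^k$ and $\Omega$ determines a standard complex Gaussian measure on $H^0(M,L^k)$. Fix $1\le r\le m$, and let $s_1,\dots,s_r$ be independent sections with this law. For large $k$ their common zero set is almost surely a submanifold of codimension $r$. We denote it, and its current of integration, by $Z_k$.

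Norms and adjoints refer to the Riemannian metric of $\om$. In holomorphic normal coordinates at a point, put $R_{a\bar bp\bar q}=-\partial_a\bar\partial_b\partial_p\bar\partial_q\phi$ and
\[
\rho=\sum R_{a\bar ap\bar p},\qquad \Ric(v)=\sum R_{a\bar ap\bar q}v^p\bar v^q,\qquad \Hol(v)=\sum R_{a\bar bp\bar q}v^a\bar v^bv^p\bar v^q,
\]
where $v^p=dz^p(v)$. The curvature acts on forms by
\[
\rcal\sigma=\sum R_{a\bar bq\bar p}\,dz^a\wedge d\bar z^b\wedge\iota_{\bar q}\iota_p\sigma ,
\]
where $\iota_p,\iota_{\bar q}$ are the contractions with $\partial/\partial z^p,\partial/\partial\bar z^q$. For $0\le l\le r-1$ and $a>r$ let
\begin{equation}\label{zeta}
c_{ln}=\binom{n-1}{l}\binom{n+r-1-l}{r-1-l},\qquad \zeta_l(a)=\sum_{n=1}^\infty\frac{c_{ln}}{n^a}.
\end{equation}
As $c_{ln}$ is a polynomial of degree $r-1$ in $n$, each $\zeta_l(a)$ is a rational combination of $\zeta(a),\dots,\zeta(a-r+1)$.

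\begin{theo}\label{smooth}
Let $1\le r\le m$ and let $\psi$ be a real $\ccal^\infty$ form of bidegree $(m-r,m-r)$. Then there is a complete asymptotic expansion
\[
\var(Z_k,\psi)\sim k^{2r-m-2}\big(A_0+A_1k^{-1}+A_2k^{-2}+\cdots\big).
\]
With $\sigma_l=i\ddbar\psi\wedge\om^{r-1-l}$, the first two coefficients are
\begin{align*}
A_0&=\frac{\pi^{m-2r}}4\sum_{l=0}^{r-1}l!^2\,\zeta_l(m+2)\,\|\sigma_l\|_2^2,\\
A_1&=-\frac{\pi^{m-2r}}4\sum_{l=0}^{r-1}l!^2\,\zeta_l(m+3)\Big\{\frac14\|d^*\sigma_l\|_2^2+\int_M\big\langle(\rcal-\tfrac\rho2)\sigma_l,\sigma_l\big\rangle\,\Omega\Big\}.
\end{align*}
\end{theo}

On forms of top degree $\rcal=\rho$, and the case $r=1$ is \cite[Theorem 1.1]{Sh}. (Our $\frac14\|d^*\sigma_0\|_2^2$ is written there as $\|\partial^*\ddbar\psi\|_2^2$, with another normalization of the norm.) For $r\ge2$ the best earlier result we know is the leading term of \cite{SZ2}, with relative error $O(k^{-1/2+\ep})$.

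Next let $U\subset M$ be a domain with $\ccal^\infty$ boundary, outer unit normal $\nu$ and second fundamental form $\II$. Put $\ell=l/(m-1)$, with $\ell=0$ if $m=1$, and
\begin{gather*}
N_l=l!\,(m-1-l)!\,(m-1)!,\qquad \mathfrak h=(\operatorname{tr}\II)^2+2|\II|^2,\\
\bcal_l=\tfrac1{16}\mathfrak h-\tfrac12\rho+\Ric(\nu)-\tfrac5{16}\Hol(\nu)+\ell\big(\rho-\tfrac32\Ric(\nu)+\tfrac12\Hol(\nu)\big).
\end{gather*}

\begin{theo}\label{domain}
For $r$ and $\psi$ as in Theorem \ref{smooth}, there is a complete asymptotic expansion
\[
\var(Z_k,1_U\psi)\sim k^{2r-m-\frac12}\sum_{j\ge0}B_jk^{-j}+k^{2r-m-2}\sum_{j\ge0}A_j^Uk^{-j}.
\]
The second series vanishes if $\ddbar\psi=0$ on $M$. In particular it vanishes for $\psi=\om^{m-r}/(m-r)!$, when the statistic is $\Vol(Z_k\cap U)$. In that case
\begin{align*}
B_0&=\frac{\pi^{m-2r-1/2}}{8\,(m-r)!^2}\sum_{l=0}^{r-1}N_l\,\zeta_l(m+\tfrac12)\,\Vol(\partial U),\\
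B_1&=\frac{\pi^{m-2r-1/2}}{8\,(m-r)!^2}\sum_{l=0}^{r-1}N_l\,\zeta_l(m+\tfrac32)\int_{\partial U}\bcal_l .
\end{align*}
\end{theo}

For $r=m$ the volume is the number $\ncal_k^U$ of common zeros in $U$, so Theorem \ref{domain} proves Shiffman's conjecture. The leading term is due to \cite{SZ1}. In dimension one the result reads as follows.

\begin{cor}
If $m=1$ and $\partial U$ has geodesic curvature $\kappa_g$, then
\[
\var(\ncal_k^U)=\frac{\zeta(3/2)}{8\pi^{3/2}}\operatorname{Length}(\partial U)\,k^{1/2}+\frac{3\zeta(5/2)}{128\pi^{3/2}}\Big(\int_{\partial U}(\kappa_g^2+\rho)\Big)k^{-1/2}+O(k^{-3/2}).
\]
\end{cor}

Our last theorem concerns the joint cumulant $\kappa_n$ of $n$ random variables.

\begin{theo}\label{cumulants}
Let $n\ge2$.

{\rm(i)} For $1\le r\le m$ and real $\ccal^\infty$ forms $\psi_1,\dots,\psi_n$ of bidegree $(m-r,m-r)$, there is a complete asymptotic expansion
\[
\kappa_n\big((Z_k,\psi_1),\dots,(Z_k,\psi_n)\big)\sim k^{n(r-1)-(n-1)m}\sum_{j\ge0}C_jk^{-j}.
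\]

{\rm(ii)} If $m=1$, the $n$-th cumulant of $\ncal_k^U$ has a complete expansion of the form $k^{1/2}\sum_{j\ge0}C'_jk^{-j}$ for even $n$, and $\sum_{j\ge0}C'_jk^{-j}$ for odd $n$.
\end{theo}

Thus, when $\ddbar\psi\ne0$, the $n$-th cumulant of the standardized statistic $(Z_k,\psi)$ is $O(k^{-m(n-2)/2})$. This refines the central limit theorems of \cite{SZ2,G} for $\ccal^\infty$ forms. For the determinantal process of the Bergman kernel, expansions of the cumulants of the number of points in a domain were found by Charles--Estienne \cite{CE}. We use the symmetry between $U$ and its complement as they do.

The variance theorems start from the bipotential of \cite{SZ1}. The new ingredient is an identity (Lemma \ref{product}) that puts the wedge powers of the two-point current in closed form. For Theorem \ref{cumulants} we use no correlation functions. We expand the Gaussian density of a long Taylor polynomial of the sections, on dyadic ranges of $k$.

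\section{Background}

We write $dd^c=\frac i{2\pi}\ddbar$, and we always take $k$ large. In local holomorphic frames, let $K(z,w)=\E\,s_1(z)\overline{s_1(w)}$ be the Bergman kernel, and put
\[
\hat K(z,w)=\frac{K(z,w)}{\sqrt{K(z,z)K(w,w)}},\qquad D=-\log|\hat K|^2,\qquad \gamma=dd^c\log K(z,z).
\]
The function $D\ge0$ does not depend on the frames. It is Calabi's diastasis \cite{Cal} for the Kodaira embedding; compare \cite{FKZ}. By the Poincar\'e--Lelong formula, the zero current of a section $s$ is
\begin{equation}\label{PL}
Z_s=\gamma+dd^c\log\big(|s|^2/K(z,z)\big).
\end{equation}
If $\xi,\xi'$ are jointly complex Gaussian, centered and of variance one, then \cite[\S3]{SZ1}
\begin{equation}\label{dilog}
\cov\big(\log|\xi|^2,\log|\xi'|^2\big)=\sum_{n\ge1}n^{-2}\,|\E\,\xi\bar\xi'|^{2n}.
\end{equation}

We use the Catlin--Zelditch expansion \cite{Cat,Z} in its off-diagonal form; see \cite{Ch,BBS} and \cite[\S4]{HM}.

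\begin{theo}\label{bergman}
Away from the diagonal, $e^{-k(\phi(z)+\phi(w))/2}K(z,w)$ is locally $O(k^{-\infty})$ with all derivatives. Near each point of the diagonal there are smooth Hermitian-symmetric functions $\phi(z,w)$ and $b_j(z,w)$ such that, for all $A,q$ and all sufficiently large $J$,
\[
e^{-k(\phi(z)+\phi(w))/2}\Big[K(z,w)-\frac{k^m}{\pi^m}e^{k\phi(z,w)}\Big(1+\sum_{j=1}^Jb_j(z,w)k^{-j}\Big)\Big]=O(k^{-A})
\]
in $\ccal^q$. Here $\phi(z,z)=\phi(z)$, and $\bar\partial_z\phi(z,w)$ vanishes to infinite order on the diagonal.
\end{theo}

Let $\dcal(z,w)=\phi(z)+\phi(w)-2\operatorname{Re}\phi(z,w)$. Its Taylor series along the diagonal is independent of all choices. We may therefore patch it to a symmetric function on a fixed neighborhood of the diagonal, where it is comparable to $\dist(z,w)^2$. Put $\ep_k=b\sqrt{(\log k)/k}$, with $b$ a large constant.

\begin{lem}\label{diastasis}
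{\rm(a)} Given $A,q$, if $b$ is large then $\hat K=O(k^{-A})$ in $\ccal^q$ on $\{\dist\ge\ep_k\}$.

{\rm(b)} For each $b$, there is locally on $\{\dist\le\ep_k\}$ an expansion
\[
D\sim k\big(\dcal+k^{-2}\dcal_2+k^{-3}\dcal_3+\cdots\big),
\]
valid with all derivatives. The $\dcal_j$ are smooth and symmetric. They and the remainders vanish to second order on the diagonal.
\end{lem}

\begin{proof}
Part (a) follows from Theorem \ref{bergman} and $\dcal\ge c\dist^2$. On $\{\dist\le\ep_k\}$ we have $e^{k\dcal}\le k^{Cb^2}$. Hence $S=(\pi/k)^me^{-k\phi(z,w)}K\sim1+\sum b_jk^{-j}$ there, with all derivatives. Now expand the logarithms in
\[
D=k\dcal+\log S(z,z)+\log S(w,w)-2\operatorname{Re}\log S(z,w).
\]
Each term and each remainder is symmetric and zero on the diagonal, so its differential is also zero there.
\end{proof}

\section{The covariance formula}

Let $d_1,d_2,d_3,d_4$ denote the anticommuting operators $\partial_z,\bar\partial_z,\partial_w,\bar\partial_w$ on $M\times M$. Put $c=-1/(4\pi^2)$ and $\lcal=dd^c_zdd^c_w=c\,d_1d_2d_3d_4$. Where $K\ne0$, set $\xi_a=d_aD$ and $\xi_{ab}=d_ad_bD$. Omitting wedge signs, define
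\begin{equation}\label{forms}
\begin{gathered}
\Gamma=c\,\xi_{12}\xi_{34}=\gamma(z)\gamma(w),\qquad \Theta=c\,\xi_{14}\xi_{23},\qquad \Psi=c\,\xi_1\xi_2\xi_3\xi_4,\\
\Phi=c\,(\xi_{12}\xi_3\xi_4+\xi_{34}\xi_1\xi_2+\xi_{14}\xi_2\xi_3+\xi_{23}\xi_1\xi_4).
\end{gathered}
\end{equation}
These four forms are symmetric in $z,w$. For a smooth function $f$ of one variable, let
\[
[f]=f(D)(\Gamma+\Theta)+f'(D)\Phi+f''(D)\Psi .
\]

\begin{lem}\label{product}
Each $d_a$ annihilates $\Gamma$ and $\Theta$. Moreover $\lcal F(D)=[F'']$ and
\[
[f]\,[g]=(\Gamma+\Theta)\,[fg].
\]
\end{lem}

\begin{proof}
Since $K$ is holomorphic in $z$ and antiholomorphic in $w$, we have $\xi_{13}=\xi_{24}=0$. Hence $d_ad_bd_eD=0$ for all $a,b,e$, which gives the first claim. The second follows by applying $d_1$ to
\[
d_2d_3d_4F(D)=F'''\xi_2\xi_3\xi_4+F''(\xi_{23}\xi_4+\xi_{34}\xi_2).
\]
Since $\xi_a^2=0$, we have $\Phi\Psi=\Psi^2=0$ and
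\[
\Phi^2=2c^2(\xi_{12}\xi_{34}+\xi_{14}\xi_{23})\,\xi_1\xi_2\xi_3\xi_4=2(\Gamma+\Theta)\Psi .
\]
The product formula is now the Leibniz rule.
\end{proof}

For $\delta\ge0$ define
\[
G_l(x)=\sum_{n\ge1}\frac{c_{ln}}{n^2}e^{-nx},\qquad T_\delta=\sum_{l=0}^{r-1}G_l(D+\delta)\,\Theta^l\,\Gamma^{r-1-l}.
\]
The form $T_\delta$ extends smoothly across $\{K=0\}$. Indeed, $\xi_{14}=-\partial_z\bar\partial_w\log\hat K$ and $(\partial_z\hat K\,\bar\partial_w\hat K)^2=0$. So $\hat K^{l+1}\xi_{14}^l$ is a polynomial without constant term in $\hat K$ and its derivatives. Also $\xi_{23}=\overline{\xi_{14}}$, and $c_{ln}=0$ for $n\le l$, so $G_l(D+\delta)$ contains the factor $|\hat K|^{2l+2}$. Thus $T_\delta$ is smooth on $M\times M$ for $\delta>0$. By Lemma \ref{diastasis}(a), given $A,q$, for large $b$ we also have
\begin{equation}\label{far}
T_\delta=O(k^{-A})\ \text{ in $\ccal^q$ on }\{\dist\ge\ep_k\},\ \text{ uniformly in }\delta\ge0 .
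\end{equation}

\begin{prop}\label{cov}
For real $(m-r,m-r)$-forms $\psi_1,\psi_2$ with bounded Borel coefficients,
\[
\cov\big((Z_k,\psi_1),(Z_k,\psi_2)\big)=\lim_{\delta\to0^+}\int_{M\times M}\lcal T_\delta\wedge\psi_1(z)\wedge\psi_2(w).
\]
\end{prop}

\begin{proof}
Let $s'_j=e^{-\delta/2}s_j+(1-e^{-\delta})^{1/2}s''_j$, where the $s_j''$ are new independent copies of $s_1$. Let $V_j$ and $V'_j$ be the common zero sets of $s_1,\dots,s_j$ and of $s'_1,\dots,s'_j$, with $V_0=V_0'=M$. They are almost surely smooth, by Bertini's theorem. The function $Q=\sum n^{-2}e^{-n(D+\delta)}$ is smooth on $M\times M$.

Condition on the first $j-1$ pairs $(s_i,s_i')$, and apply \eqref{PL} on $V_{j-1}$ and on $V'_{j-1}$. By \eqref{dilog}, the conditional expectation of the current $V_j\times V_j'$ is $(V_{j-1}\times V'_{j-1})\wedge(\Gamma+\lcal Q)$. By induction $\E(V_r\times V_r')=(\Gamma+\lcal Q)^r$, and in the same way $\E V_r=\gamma^r$. These currents have deterministic mass, so the identities extend to bounded Borel forms. As $\delta\to0$, $(V'_r,\psi_2)\to(V_r,\psi_2)$ in $L^2$, by strong continuity of the Ornstein--Uhlenbeck semigroup.

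It remains to show that $(\Gamma+\lcal Q)^r-\Gamma^r=\lcal T_\delta$, and it suffices to do so on the dense set $\{K\neq0\}$. We have $\lcal Q=[f]$ with $f(x)=(e^{x+\delta}-1)^{-1}$. By Lemma \ref{product},
\begin{align*}
(\Gamma+[f])^r-\Gamma^r&=\sum_{j=1}^r\binom rj\Gamma^{r-j}(\Gamma+\Theta)^{j-1}[f^j]\\
&=\sum_{l=0}^{r-1}\Theta^l\Gamma^{r-1-l}\sum_{j=l+1}^r\binom rj\binom{j-1}l[f^j].
\end{align*}
Now $(e^x-1)^{-j}=\sum_n\binom{n-1}{j-1}e^{-nx}$, and Vandermonde's identity gives
\[
\sum_j\binom rj\binom{j-1}l\binom{n-1}{j-1}=\binom{n-1}l\sum_j\binom r{r-j}\binom{n-1-l}{j-1-l}=c_{ln}.
\]
Therefore
\begin{equation}\label{G2}
G_l''(x)=\sum_{j=l+1}^r\binom rj\binom{j-1}l(e^x-1)^{-j},
\end{equation}
and Lemma \ref{product} completes the proof.
\end{proof}

\section{The leading and sub-leading terms}

Let $\Gamma_0,\Theta_0,\Phi_0,\Psi_0$ be the forms \eqref{forms} with $\dcal$ in place of $D$. Then $\Gamma_0=\pi^{-2}\om(z)\om(w)$ to infinite order on the diagonal. In this section we evaluate two model integrals as $\la\to\infty$. Both are taken over a small fixed neighborhood of the diagonal.

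We use Bochner coordinates centered at $w$, in which
\[
\phi(z)=|z|^2-\tfrac14\Hol(z)+O(|z|^5).
\]
The Taylor series of $\phi(z,w)$ is obtained by polarization. So at $w=0$,
\begin{equation}\label{bochner}
\begin{gathered}
\dcal=|z|^2-\tfrac14\Hol(z)+O(|z|^5),\qquad d_1\dcal=\partial\phi(z)+O(|z|^4),\\
d_3\dcal=-\textstyle\sum\bar z^adw^a+O(|z|^4),\qquad d_1d_4\dcal=-\sum dz^ad\bar w^a+O(|z|^3).
\end{gathered}
\end{equation}

\begin{prop}\label{bulk}
If $\sigma$ is a smooth closed real $(m-l,m-l)$-form, then
\begin{multline*}
\int e^{-\la\dcal}\,\Theta_0^l\,\sigma(z)\sigma(w)=\frac{l!^2\pi^{m-2l}}{\la^m}\Big[\|\sigma\|_2^2\\
-\frac1\la\Big\{\frac14\|d^*\sigma\|_2^2+\int_M\langle(\rcal-\tfrac\rho2)\sigma,\sigma\rangle\,\Omega\Big\}+O(\la^{-3/2})\Big].
\end{multline*}
\end{prop}

\begin{proof}
By \eqref{bochner}, $\Theta_0=\pi^{-2}\sum_{a,b}(\frac i2dz^ad\bar z^b)(\frac i2dw^bd\bar w^a)+O(|z|^3)$ at $w=0$. Hence
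\[
\Theta_0^l\,\sigma(z)\sigma(w)=l!^2\pi^{-2l}\big(F(z)+O(|z|^3)\big)\,dV(z)\,\Omega(w),
\]
where $dV$ is Lebesgue measure and $F(z)$ is the Euclidean inner product of $\sigma(z)$ and $\sigma(0)$. Wick's formula gives $\int\Hol(u)e^{-|u|^2}dV=2\pi^m\rho$, so
\[
\int e^{-\la\dcal}F\,dV=\frac{\pi^m}{\la^m}\Big[F(0)+\frac1\la\Big(\sum_p\partial_p\bar\partial_pF(0)+\frac\rho2F(0)\Big)+O(\la^{-3/2})\Big].
\]
For any K\"ahler metric $g$, the K\"ahler identities and $d\sigma=0$ give
\[
-\tfrac14dd^*\sigma=\tfrac i2\ddbar\Lambda\sigma=\ddbar\Big(\sum g^{p\bar q}\iota_{\bar q}\iota_p\sigma\Big).
\]
For the Euclidean metric the left side is $\sum\partial_p\bar\partial_p\sigma$. For $\om$ we have $g^{p\bar q}=\delta_{pq}+\sum R_{a\bar bq\bar p}z^a\bar z^b+O(|z|^3)$. Subtracting the two identities at $0$ gives
\[
\textstyle\sum_p\partial_p\bar\partial_p\sigma=-\frac14dd^*\sigma-\rcal\sigma .
\]
Integration over $w$ finishes the proof.
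\end{proof}

For the boundary integral we need the measure of the short geodesic segments that leave $U$. In Euclidean $3$-space the formula goes back to Kirste--Porod \cite{KP}. Let $\mu$ be Liouville measure on the unit tangent bundle $SM$, let $\varpi$ be the volume of the unit ball of $\mathbb R^{2m-1}$, and put
\[
O_s=\{(x,v)\in SM:\ x\in U,\ \exp_x(sv)\notin U\}.
\]

\begin{lem}\label{crossing}
For $a\in\ccal^\infty(SM)$, as $s\to0^+$,
\begin{gather*}
\int_{O_s}a\,d\mu=s\int_{\partial U}\int_{S_xM}\langle v,\nu\rangle_+\,a+O(s^2),\\
\mu(O_s)=\varpi s\int_{\partial U}\Big(1-\frac{\mathfrak h\,s^2}{24(2m+1)}\Big)+O(s^4).
\end{gather*}
\end{lem}

\begin{proof}
Let $y$ be the signed distance to $\partial U$, negative in $U$. Let $X$ generate the geodesic flow, and put $p=Xy$. The flow preserves $\mu$, so we may label segments by their midpoints. This changes $a$ by $O(s)$. The values of $y$ at the endpoints are $Y\pm sP/2$, where
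\[
Y=y+\tfrac18s^2Xp+O(s^4),\qquad P=p+\tfrac1{24}s^2X^2p+O(s^4).
\]
The set $O_s$ becomes $\{|Y|<sP/2\}$. Its indicator is $s\int_{-1/2}^{1/2}P_+\,\delta_0(Y-\tau sP)\,d\tau$, where $\delta_0$ is the Dirac distribution. We have $dy\ne0$ on $\{y=0\}$ and $dy\wedge dp\ne0$ on $\{y=p=0\}$, so this distribution depends smoothly on $s$. Its linear term is $s\,p_+\delta_0(y)$. This gives the first formula, and also the first term of the second, since $\int\langle v,\nu\rangle_+=\varpi$.

The quadratic term vanishes. The cubic term is $s^3/24$ times
\begin{multline*}
1_{p>0}(X^2p)\,\delta_0(y)+3p_+(Xp)\,\delta_0'(y)+p_+^3\delta_0''(y)\\
=X\big(1_{p>0}(Xp)\,\delta_0(y)+p_+^2\delta_0'(y)\big)-(Xp)^2\delta_0(p)\delta_0(y).
\end{multline*}
The first term on the right integrates to zero. On $\{y=p=0\}$ we have $Xp=\pm\II(v,v)$, and $\int_{S^{2m-2}}\II(v,v)^2=\varpi\mathfrak h/(2m+1)$.
\end{proof}

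\begin{prop}\label{edge}
For $0\le l\le m-1$ and $U^c=M\setminus U$,
\begin{multline*}
\int_{U^c\times U}e^{-\la\dcal}\big(\Gamma_0+\Theta_0-\la\Phi_0+\la^2\Psi_0\big)\Theta_0^l\Gamma_0^{m-1-l}\\
=-\frac{N_l}{8(\pi\la)^{m+1/2}}\int_{\partial U}\Big(1+\frac{\bcal_l}\la+O(\la^{-3/2})\Big).
\end{multline*}
\end{prop}

\begin{proof}
Write $z=\exp_w(sv)$ with $|v|=1$, and put $\alpha=s^2\Ric(v)$ and $\beta=s^2\Hol(v)$. We discard relative errors $O(s^3)$, which contribute only to the remainder.

Rotate the coordinates so that $z=(|z|,0,\dots,0)$, and let $E_{a\bar b}=\sum R_{a\bar bp\bar q}z^p\bar z^q$. Then $\operatorname{tr}E=\alpha$ and $E_{1\bar1}=\beta$. The coframe $e^a=dz^a-\frac12\sum_bE_{b\bar a}dz^b$ is unitary at $z$, and \eqref{bochner} becomes
\[
d_1\dcal=|z|e^1,\qquad d_3\dcal=-|z|dw^1,\qquad d_1d_4\dcal=-\textstyle\sum(\delta_{ab}+\frac12E_{a\bar b})\,e^ad\bar w^b.
\]
The off-diagonal entries of $E$ make no linear contribution to the top-degree forms below. This is seen by multiplying $e^a$ and $dw^a$ by a common phase. So we may take $E$ diagonal.

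Let $S_l$ and $S'_l$ be the $l$-th elementary symmetric functions of the numbers $1+E_{a\bar a}$, for $a\ge1$ and for $a\ge2$ respectively. Expanding the products gives, in units of $\pi^{-2m}\Omega(z)\Omega(w)$,
\begin{align*}
\Theta_0^l\Gamma_0^{m-l}&=l!^2(m-l)!^2S_l,\\
\Psi_0\Theta_0^l\Gamma_0^{m-1-l}&=l!^2(m-1-l)!^2S'_l\,|z|^4,\\
\Phi_0\Theta_0^l\Gamma_0^{m-1-l}&=l!^2(m-1-l)!^2S'_l\,|z|^2\big(2(m-l)+2(l+1)(1+\tfrac\beta2)\big).
\end{align*}
Here $S_l=\binom ml(1+l\alpha/m)$ and $S_l'=\binom{m-1}l(1+\ell(\alpha-\beta))$. So the integrand is $N_l\pi^{-2m}\Omega(z)\Omega(w)$ times
\[
e^{-\la\dcal}\Big\{m(m+1)+(lm+2l+1)\alpha+\big(1+\ell(\alpha-\beta)\big)\big(\la^2|z|^4-\la|z|^2(2m+2+(l+1)\beta)\big)\Big\}.
\]

Measuring the radial segment gives $|z|^2=s^2(1+\beta/3)$, hence $\dcal=s^2(1+\beta/12)$. The Riemannian Ricci curvature is $2\Ric$, so $\Omega(z)=(1-\alpha/3)s^{2m-1}ds\,dv$. With $y=\la s^2$, the integral is therefore
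\[
\frac{N_l}{\pi^{2m}}\int\!\!\int_{O_s}e^{-y}\big(P_0+\alpha P_1+\beta P_2\big)\,d\mu\;s^{2m-1}ds,
\]
where $Q=y^2-2(m+1)y$ and
\begin{gather*}
P_0=m(m+1)+Q,\qquad P_1=lm+2l+1+\ell Q-\tfrac13P_0,\\
P_2=-\ell Q+\tfrac23y(y-m-1)-(l+1)y-\tfrac1{12}yP_0 .
\end{gather*}

Let $\langle\cdot\rangle_a$ be the mean for the probability density proportional to $y^{a-1}e^{-y}$. Then $\langle P_0\rangle_a=(a-m)(a-m-1)$, so $\langle P_0\rangle_{m+1/2}=-\frac14$. For $a=m+\frac32$, using $l=(m-1)\ell$,
\[
\langle P_0\rangle_a=\tfrac34,\qquad\langle P_1\rangle_a=\tfrac14(3-5\ell),\qquad\langle P_2\rangle_a=\tfrac1{16}(m+\tfrac32)(8\ell-5).
\]
Let a bar denote the average over $S_xM$ with weight $\langle v,\nu\rangle_+$. To compute it, take $\nu$ as the first basis vector and use the probability density on $\C^m$ proportional to $(\operatorname{Re}u^1)_+e^{-|u|^2}$. For this density $|u^1|^2$ has mean $\frac32$ and second moment $\frac{15}4$. We find
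\begin{gather*}
(m+\tfrac12)\overline{\Ric}=\rho+\tfrac12\Ric(\nu),\\
(m+\tfrac12)(m+\tfrac32)\overline{\Hol}=2\rho+2\Ric(\nu)-\tfrac14\Hol(\nu).
\end{gather*}
Finally, $\varpi\int_0^\infty e^{-y}s^{2m}ds=\frac12\pi^{m-1/2}\la^{-m-1/2}$, and a further factor $s^2$ multiplies this by $(m+\frac12)/\la$. By Lemma \ref{crossing}, our integral is $\frac12N_l(\pi\la)^{-m-1/2}$ times the integral over $\partial U$ of
\[
-\frac14+\frac1\la\Big\{\frac{3-5\ell}4\big(\rho+\tfrac12\Ric(\nu)\big)+\frac{8\ell-5}{16}\big(2\rho+2\Ric(\nu)-\tfrac14\Hol(\nu)\big)-\frac{\mathfrak h}{64}\Big\},
\]
up to the stated remainder. The expression in braces equals $-\bcal_l/4$.
\end{proof}

\section{Proof of Theorems \ref{smooth} and \ref{domain}}

Let $y$ range over a compact subset of a manifold. Call $a_k(y,s)$ a \emph{symbol} if, for every $b$, it has on $\{|s|\le\ep_k\}$ an expansion $\sum_{j\ge0}k^{-j}a^{j}(y,s)$ with smooth coefficients, valid with all derivatives.

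\begin{lem}\label{laplace}
Let $a_k,h_k$ be symbols with $h^0>0$. Suppose that $|x^iF^{(i)}(x)|\le C_ix^{-q}e^{-x/2}$ for $x>0$ and all $i\geq0$, and let $p>2q$. Given $N$, for large $b$ we have
\[
\int_0^{\ep_k}F(ks^2h_k)\,a_k\,s^{p-1}ds=k^{-p/2}\Big(\sum_{i\le N}I_i(y)k^{-i/2}+O(k^{-(N+1)/2})\Big)
\]
in $\ccal^2$ with respect to $y$. If the coefficients of $a_k,h_k$ are invariant under a map $(y,s)\mapsto(y^*,-s)$, then $I_i(y^*)=(-1)^iI_i(y)$.
\end{lem}

\begin{proof}
Put $t=k^{-1/2}$ and $s=tu$. By the bounds on $F$, truncating the symbols before order $k^{-J}$ changes the integral by $O(k^{-p/2-J})$. After truncation, the integrand is $t^p$ times
\[
F\big(u^2h(y,tu,t^2)\big)\,a(y,tu,t^2)\,u^{p-1}du,
\]
with $h,a$ smooth and $h\ge c>0$. While $t$ and $tu$ are small, each derivative in $(t,y)$ is bounded by an integrable function $Cu^{p-1-2q}e^{-c'u^2}$. Apply Taylor's formula in $t$ and extend the integrals of the coefficients to $(0,\infty)$. The extension costs $O(k^{-c'b^2/2})$. The last claim holds because the integrand is invariant under $(y,t)\mapsto(y^*,-t)$.
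\end{proof}

Suppose that $z,w$ depend smoothly on $(y,s)$, and that $z-w=s\theta$ in a chart, with $\theta=\theta(y)$ a unit vector. By Lemma \ref{diastasis}(b),
\begin{equation}\label{symbols}
\frac D{ks^2},\qquad\frac\Gamma{k^2},\qquad\frac\Theta{k^2},\qquad\frac\Phi{k^2D},\qquad\frac\Psi{k^2D^2}
\end{equation}
are symbols. The first has positive leading coefficient, and none has a term of order $k^{-1}$. By \eqref{G2}, $G_l$ satisfies the hypothesis of Lemma \ref{laplace} with $q=r-1$. The functions $G_l''$, $xG_l'''$ and $x^2G_l''''$ satisfy it with $q=r$. These bounds hold uniformly when $G_l$ is replaced by $G_l(\cdot+\delta)$.

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $\tau_\delta(w)=\int_{z\in M}T_\delta\wedge dd^c\psi(z)$. By Proposition \ref{cov} and integration by parts in $z$, for every bounded Borel form $\psi_2$,
\[
\cov\big((Z_k,\psi),(Z_k,\psi_2)\big)=\lim_{\delta\to0}\int_Mdd^c\tau_\delta\wedge\psi_2 .
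\]
In a chart write $z=w+s\theta$ and $y=(w,\theta)$. By \eqref{far}, the complement of $\{s\le\ep_k\}$ contributes $O(k^{-A})$ to $\tau_\delta$ in $\ccal^2$. The remaining part is $k^{2r-2}$ times the $\theta$-integral of a sum of integrals as in Lemma \ref{laplace}, with $p=2m>2(r-1)$. The uniform bounds give $\tau_\delta\to\tau_0$ in $\ccal^2$, by dominated convergence. Taking $y^*=(w,-\theta)$ shows that the odd terms integrate to zero. Thus $k^{m+2-2r}\tau_0$ has a complete expansion in powers of $k^{-1}$ in $\ccal^2$, and
\begin{equation}\label{mixed}
\cov\big((Z_k,\psi),(Z_k,\psi_2)\big)=\int_Mdd^c\tau_0\wedge\psi_2\sim k^{2r-m-2}\sum_{j\ge0}A_j(\psi,\psi_2)k^{-j}.
\end{equation}

For $\psi_2=\psi$ this is the required expansion, and the variance equals $\int T_0\,dd^c\psi(z)\,dd^c\psi(w)$. Replacing the symbols \eqref{symbols} by their leading coefficients gives
\[
\var(Z_k,\psi)=\sum_{l,n}\frac{k^{2r-2}c_{ln}}{4\pi^{2r-2l}n^2}\int e^{-nk\dcal}\,\Theta_0^l\,\sigma_l(z)\sigma_l(w)+O(k^{2r-m-4}).
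\]
Apply Proposition \ref{bulk} with $\la=nk$. The terms and the remainders are summable in $n$, because $c_{ln}=O(n^{r-1})$. This yields $A_0$ and $A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
We have
\[
\var(Z_k,1_U\psi)=\cov\big((Z_k,\psi),(Z_k,1_U\psi)\big)-\cov\big((Z_k,1_{U^c}\psi),(Z_k,1_U\psi)\big).
\]
By \eqref{mixed}, the first covariance gives the series with coefficients $A_j^U$. It is zero if $\ddbar\psi=0$.

For fixed $k$ we have $|\lcal T_\delta|\le C\dist^{-2r}$, uniformly in $\delta$. The pairs in $U^c\times U$ at distance at most $s$ have measure $O(s^{2m+1})$, so this bound is integrable there. By Proposition \ref{cov}, the second covariance is
\begin{equation}\label{cross}
\sum_{l=0}^{r-1}\int_{U^c\times U}[G_l'']\,\Theta^l\Gamma^{r-1-l}\,\psi(z)\psi(w).
\end{equation}
By \eqref{far}, only pairs near the diagonal matter, and these are near $\partial U$. Take a partition of unity $\{\chi_a\}$ and insert the symmetric weights $\frac12(\chi_a(z)+\chi_a(w))$. We may then work in a real chart in which $U=\{x_1<0\}$. Parametrize $U^c\times U$ by
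\[
z=x+\tfrac s2\theta,\qquad w=x-\tfrac s2\theta,\qquad x=(s\theta_1\tau,x'),
\]
where $s>0$, $|\theta|=1$, $\theta_1\ge0$ and $|\tau|\le\frac12$. Lebesgue measure becomes $\theta_1s^{2m}ds\,d\tau\,dx'\,d\theta$.

By \eqref{symbols}, we obtain $k^{2r}$ times integrals as in Lemma \ref{laplace}, with $y=(\tau,x',\theta)$ and $p=2m+1>2r$. The map $(\tau,s)\mapsto(-\tau,-s)$ exchanges $z$ and $w$, so it preserves the symbols. Hence the odd terms integrate to zero in $\tau$. This proves that \eqref{cross} is $k^{2r-m-1/2}$ times a complete series in $k^{-1}$.

Now let $\psi=\om^{m-r}/(m-r)!$. Then $\psi(z)\psi(w)=\pi^{2m-2r}\Gamma_0^{m-r}/(m-r)!^2$ to infinite order on the diagonal. Replace the symbols by their leading coefficients. Up to $O(k^{2r-m-5/2})$, \eqref{cross} becomes
\[
\frac{k^{2r}\pi^{2m-2r}}{(m-r)!^2}\sum_{l,n}c_{ln}J_l(nk),
\]
where $J_l(\la)$ is the integral in Proposition \ref{edge}. Termwise integration is justified because $\sum_n n^{r-1-m-1/2}<\infty$. This yields $B_0$ and $B_1$.
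\end{proof}

\section{Proof of Theorem \ref{cumulants}}

Recall that $\kappa_n$ is multilinear and is a polynomial in the joint moments. For $n\geq2$ it is unchanged by adding constants, and it vanishes if its arguments split into two nonempty independent groups. In this section $\|\cdot\|_p$ is the $L^p$ norm on the probability space.

Let $Y_j=\log\big((\pi/k)^m|s_j|^2_{h^k}\big)$, so that $Z_{s_j}=k\om/\pi+dd^cY_j$. Telescoping gives
\begin{equation}\label{W}
Z_k=(k\om/\pi)^r+dd^cW,\qquad W=\sum_{j=1}^rY_j\,Z_{s_1}\cdots Z_{s_{j-1}}\,(k\om/\pi)^{r-j}.
\end{equation}
At each $x\in M$ choose holomorphic coordinates and a frame with $\phi(z)=|z|^2+O(|z|^3)$. We make these choices piecewise smoothly in $x$ and with uniform bounds, so that all estimates below are uniform in $x$. Put
\[
t=k^{-1/2},\qquad z=tu,\qquad f_j(u)=(\pi/k)^{m/2}s_j(tu),\qquad\phi_t(u)=t^{-2}\phi(tu).
\]
In the variable $u$, the current $W$ is
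\[
W_t(f)=\sum_{j=1}^r(\log|f_j|^2-\phi_t)\,Z_{f_1}\cdots Z_{f_{j-1}}\,(dd^c\phi_t)^{r-j}.
\]
The function $\phi_t(u)$ is smooth across $t=0$, and $\phi_{-t}(-u)=\phi_t(u)$.

\begin{lem}\label{stable}
Let $(f_j,g_j)$, $1\le j\le r$, be independent pairs of centered, jointly complex Gaussian holomorphic functions on the ball $B_2\subset\C^m$, taking values in a finite-dimensional space. Suppose that on $B_2$ their variances lie in $[C_0^{-1},C_0]$ and $\|f_j(u)-g_j(u)\|_2\le\delta\le1$. Let $S(f)$ be one of the currents
\[
Z^j(f)=Z_{f_1}\cdots Z_{f_j},\qquad\log|f_j|^2\,Z^{j-1}(f).
\]
For each $1\le p<\infty$ there are $C,c>0$, depending only on $m,p,C_0$, such that the mass of $S(f)$ on $B_1$ has $L^p$ norm at most $C$, and
\[
\|(S(f)-S(g),\beta)\|_p\le C\delta^c\|\beta\|_{\ccal^2}
\]
for all test forms $\beta$ supported in $B_1$.
\end{lem}

\begin{proof}
By Sard's theorem, all intersections below are almost surely transverse. The variables $\log|f_j(u)|^2$ are bounded in $L^p$ and independent of $Z^{j-1}(f)$. Apply Minkowski's inequality conditionally. On any ball, the $L^p$ norm of the mass of $\log|f_j|^2Z^{j-1}(f)$ is then at most $C$ times that of $Z^{j-1}(f)$. The positive current $Z^j(f)$ is $dd^c$ of the former current. A cutoff function therefore bounds its mass on a smaller ball. The mass bounds follow by induction on $j$.

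We have $|\log a-\log a'|\le|a-a'|^{1/2}(a^{-1/2}+a'^{-1/2})$, and $\E|\xi|^{-1}<\infty$ for a complex Gaussian $\xi$. Hence
\begin{equation}\label{logs}
\E\big|\log|f_j(u)|^2-\log|g_j(u)|^2\big|\le C\delta^{1/2}.
\end{equation}
Replace $f_i$ by $g_i$ one index at a time. This writes $Z^j(f)-Z^j(g)$ as a sum of currents $dd^c\big((\log|f_i|^2-\log|g_i|^2)T_i\big)$. Here $T_i$ is an intersection current independent of $(f_i,g_i)$, and it satisfies the mass bound. So
\begin{equation}\label{Zstable}
\E|(Z^j(f)-Z^j(g),\beta)|\le C\delta^{1/2}\|\beta\|_{\ccal^2}.
\end{equation}

For the logarithmic currents, normalize $\|\beta\|_{\ccal^2}=1$. By \eqref{logs}, we may replace $\log|g_j|^2$ by $Y=\log|f_j|^2$ at a cost $C\delta^{1/2}$ in $L^1$. Let $Y_\la$ be a mollification of $Y$ at scale $\la\leq\frac12$. Cauchy's estimate gives $\|f_j(u)-f_j(u')\|_2\le C|u-u'|$ on $B_{3/2}$. As in \eqref{logs}, it follows that $\E|Y(u)-Y_\la(u)|\le C\la^{1/2}$ on $B_1$. Also $\E\|Y_\la\|_{\ccal^2(B_1)}\le C\la^{-2m-2}$. Apply \eqref{Zstable} to $Z^{j-1}$ and $Y_\la\beta$, conditionally on $f_j$. The total $L^1$ error is at most $C(\la^{1/2}+\delta^{1/2}\la^{-2m-2})$. Take $\la$ of the order of a small power of $\delta$. Interpolation with the mass bounds gives the claim for all $p$.
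\end{proof}

We shall apply the lemma on translates of $B_2$, with variances weighted by $e^{-\phi_t}$. This is legitimate because $\phi_t$ has bounded second derivatives. Indeed, multiplying $f_j,g_j$ by the exponential of a complex affine function removes the affine part of $\phi_t$, and what remains is bounded in $\ccal^2$.

The next lemma uses almost independence, in the spirit of \cite{NS1}.

\begin{lem}\label{cluster}
Fix $\ep,c>0$. Let $\beta_1,\dots,\beta_n$ be test forms on $M$ whose $\ccal^2$ norms are bounded by a fixed power of $k$. If two of their supports are at distance at least $ck^{\ep-1/2}$, then
\[
\kappa_n\big((W,\beta_1),\dots,(W,\beta_n)\big)=O(k^{-\infty}).
\]
The same holds with $Z_k$ in place of $W$.
\end{lem}

\begin{proof}
Using a partition of unity with $O(k^m)$ terms, we may assume that each $\beta_i$ is supported in a ball of radius $t/2$ about a point $x_i$. These points split into two nonempty groups at distance at least $c'k^{\ep-1/2}$. Let $M_1$ be the set of points closer to the first group than to the second, and let $M_2=M\setminus M_1$.

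The Toeplitz operators with symbols $1_{M_1}$ and $1_{M_2}$ are nonnegative and sum to the identity of $H^0(M,L^k)$. So we may write $s_j=s_j^1+s_j^2$, where the $s_j^a$ are independent Gaussian holomorphic sections with these covariances. Then
\[
\E|s_j^a(z)|_{h^k}^2=\int_{M_a}|K(z,w)|_{h^k}^2\,\Omega(w).
\]
By Theorem \ref{bergman}, $s_j^2$ has variance $O(k^{-\infty})$ within distance $3t$ of the first group, and so has $s_j^1$ near the second. By Lemma \ref{stable}, we may replace $s_j$ by $s_j^1$ in the first group and by $s_j^2$ in the second, with error $O(k^{-\infty})$. The two groups are then independent.
\end{proof}

The main step is a polynomial approximation on a dyadic range of $k$.

\begin{lem}\label{local}
Given $n,N$, there is $\ep\in(0,\frac1{20}]$ with the following property. Let $k_0$ be large and $R=k_0^\ep$. For $|t|\le k_0^{-1/2}$, let $\beta_1^t,\dots,\beta_n^t$ be real test forms supported in $\{|u|\le R\}$, smooth in $(t,u)$. Assume that $|\partial_t^a\beta_i^t|\le C_aR^{2a}$ for all $a\ge0$, and that their $\ccal^2$ norms are bounded by a fixed power of $k_0$. Then there is a polynomial $P$ of degree at most $N$ such that
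\[
\kappa_n\big((W_t(f),\beta_1^t),\dots,(W_t(f),\beta_n^t)\big)=P(t)+O(k_0^{-N/2-1/4})
\]
for $t=k^{-1/2}$ and $k_0\le k\le4k_0$. Replacing each $\beta_i^t$ by the pull-back of $\beta_i^{-t}$ under $u\mapsto-u$ replaces $P(t)$ by $P(-t)$. The same holds with $Z^r(f)$ in place of $W_t(f)$.
\end{lem}

\begin{proof}
In this proof the exponents $C$ are independent of $\ep$, although implied constants may depend on it. For $|u|,|v|\le R^2$ and $|t|\le k_0^{-1/2}$ we have $\phi_t(u)=|u|^2+O(1)$. On this set define
\[
H_t(u,v)=e^{t^{-2}\phi(tu,tv)}\Big(1+\sum_{j=1}^Jt^{2j}b_j(tu,tv)\Big).
\]
This function is smooth in $t$, with $H_0=e^{u\cdot\bar v}$ and $H_{-t}(-u,-v)=H_t(u,v)$. By Taylor's formula and Theorem \ref{bergman}, for large $J$,
\begin{equation}\label{H}
\begin{aligned}
\partial_t^aH_t(u,v)&=O(R^C)\,e^{(|u|^2+|v|^2)/2}&&(a\le N+1),\\
\E f_j(u)\overline{f_j(v)}-H_t(u,v)&=O(k^{-N-1})\,e^{(|u|^2+|v|^2)/2}&&(t=k^{-1/2}).
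\end{aligned}
\end{equation}

\emph{Truncation.} Let $d=\lfloor R^3\rfloor$, and let $g_j=\sum_{|\alpha|\le d}\xi_{j\alpha}u^\alpha/\sqrt{\alpha!}$ be the Taylor polynomial of $f_j$. Cauchy's estimates on complex lines in $\{|u|\le4R\}$ give
\[
\|f_j(u)-g_j(u)\|_2=O(2^{-d}e^{8R^2})=O(k_0^{-\infty})\qquad(|u|\le2R).
\]
By Lemma \ref{stable}, we may replace $f$ by $g$ in the cumulant.

\emph{The covariance matrix.} The vectors $\xi_j=(\xi_{j\alpha})_\alpha$ are independent and have dimension $q=O(R^{3m})$. Let $\Sigma$ be their common covariance matrix. By Cauchy's formula, $\Sigma_{\alpha\alpha'}$ is the mean of
\[
\sqrt{\alpha!\,\alpha'!}\;u^{-\alpha}\bar v^{-\alpha'}\,\E f_j(u)\overline{f_j(v)}
\]
over the torus $|u_i|^2=\alpha_i+1$, $|v_i|^2=\alpha'_i+1$. Define a Hermitian matrix $\Sigma_t$ by the same formula with $H_t$ in place of the covariance. On this torus, Stirling's formula gives $\sqrt{\alpha!}\,|u^{-\alpha}|e^{|u|^2/2}=O(d^{m/4})$. So \eqref{H} gives, in operator norm,
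\begin{equation}\label{Sigma}
\Sigma_0=I,\qquad\partial_t^a\Sigma_t=O(R^C),\qquad\Sigma-\Sigma_{k^{-1/2}}=O(R^Ck^{-N-1}).
\end{equation}
If $\ep$ is small, $\Sigma$ and all the $\Sigma_t$ lie in the convex set of Hermitian matrices $A$ with $\|A-I\|\le1/(100q)$.

\emph{Change of measure.} Let $\mathbf P_0$ be the standard Gaussian law of $\xi=(\xi_1,\dots,\xi_r)$. The law under which the $\xi_j$ are independent with covariance $A$ has density
\[
p_A(\xi)=(\det A)^{-r}\exp\textstyle\sum_j\langle(I-A^{-1})\xi_j,\xi_j\rangle
\]
with respect to $\mathbf P_0$. On the convex set above, its derivatives of order $a$ in $A$ are bounded by $C_a(q+|\xi|^2)^ae^{|\xi|^2/(50q)}$. This bound has norm $O(q^a)$ in $L^2(\mathbf P_0)$.

Let $X_i(\xi,t)=(W_t(g),\beta_i^t)$. For fixed $\xi$ it is smooth in $t$, because the zero sets do not depend on $t$. Under $\mathbf P_0$, the variance of $g_j(u)$ is comparable to $e^{|u|^2}$ for $|u|\le2R$. Cover $\{|u|\leq R\}$ by $O(R^{2m})$ unit balls and use the mass bounds of Lemma \ref{stable}. This shows that $\sup_t|\partial_t^aX_i|$ has norm $O(R^C)$ in $L^{2n}(\mathbf P_0)$, for $a\le N+1$.

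Let $F(t)$ be the joint cumulant of the $X_i(\cdot,t)$ under $p_{\Sigma_t}\mathbf P_0$. We may differentiate each moment under the integral sign. By \eqref{Sigma} and H\"older's inequality, $F^{(N+1)}=O(R^C)$, and the cumulant in the lemma equals $F(k^{-1/2})+O(R^Ck^{-N-1})$. Choose $\ep$ with $C\ep\le\frac14$, and let $P$ be the Taylor polynomial of $F$ at $0$.

Finally, the substitution $u\mapsto-u$ multiplies $\xi_{j\alpha}$ by $(-1)^{|\alpha|}$. It exchanges $\Sigma_t$ with $\Sigma_{-t}$, and $\phi_t$ with $\phi_{-t}$. This gives the symmetry. The proof for $Z^r(f)$ is identical.
\end{proof}

The polynomials depend on $k_0$. The argument behind Campanato's characterization of H\"older spaces \cite{Cam} removes this dependence.

\begin{lem}\label{dyadic}
Let $V(k)$ be a sequence. Suppose that for each large power of two $k_0$ there is a polynomial $P_{k_0}$ of degree at most $N$ with
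\[
V(k)=P_{k_0}(k^{-1/2})+O(k_0^{-N/2-1/4})\qquad(k_0\le k\le4k_0).
\]
Then $P_{k_0}$ converges to a polynomial $P$, and $V(k)=P(k^{-1/2})+O(k^{-N/2-1/4})$.
\end{lem}

\begin{proof}
Choose $N+1$ nearly equally spaced integers $k$ in $[2k_0,4k_0]$. At the points $t=k^{-1/2}$, the polynomial $P_{2k_0}-P_{k_0}$ is $O(k_0^{-N/2-1/4})$. By Lagrange interpolation in the variable $\sqrt{k_0}\,t$, its coefficient of $t^i$ is $O(k_0^{(i-N)/2-1/4})$. Sum these geometric series. The limit $P$ exists, and the coefficients of $P-P_{k_0}$ satisfy the same bounds. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cumulants}]
Fix $N$, take $\ep,k_0,R$ as in Lemma \ref{local}, and let $k_0\le k\le4k_0$. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[1,\infty)$. Put $\chi_R(u)=\chi(|u|^2/R^2)$.

(i) Let $\eta_i=dd^c\psi_i$. By \eqref{W}, we may replace $(Z_k,\psi_i)$ by $(W,\eta_i)$. Define
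\[
a_x(z)=\frac{\chi(t^{-2}\dist(x,z)^2)}{v(z,t)},\qquad v(z,t)=t^{-2m}\int_M\chi(t^{-2}\dist(x,z)^2)\,\Omega(x),
\]
so that $k^m\int_Ma_x\,\Omega(x)=1$. Using normal coordinates at $z$, one sees that $v$ is smooth, positive and even in $t$. In the scaled coordinates at $x$, the function $a_x$ is therefore smooth in $(t,u)$ and invariant under $(t,u)\mapsto(-t,-u)$. The same is true of the forms $\eta_i^t$ defined by $\eta_i=t^{2(m-r+1)}\eta_i^t$.

Insert $a_x$ in the first argument of the cumulant. By Lemma \ref{cluster}, we may then insert $\chi_R$ in the other arguments. Up to $O(k^{-\infty})$, the cumulant is $k^{m-n(m-r+1)}$ times
\[
\int_M\kappa_n\big((W_t(f),a_x\eta_1^t),(W_t(f),\chi_R\eta_2^t),\dots,(W_t(f),\chi_R\eta_n^t)\big)\,\Omega(x).
\]
By Lemma \ref{local}, this integral is an even polynomial in $t$ of degree at most $N$, up to $O(k_0^{-N/2-1/4})$. Apply Lemma \ref{dyadic} to the cumulant divided by $k^{m-n(m-r+1)}$. As $N$ is arbitrary, (i) follows.

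(ii) Let $m=1$. The number of zeros in a Borel set $E$ is at most $Ck$, and its mean is at most $Ck\Vol(E)$. So its $L^n$ norm is at most $Ck\Vol(E)^{1/n}$. We may therefore smooth indicators at scale $k_0^{-A}$, with an error smaller than any prescribed power of $k_0^{-1}$ when $A$ is large. In particular, Lemma \ref{cluster} remains valid when test functions are multiplied by $1_U$ or $1_{U^c}$.

Let $y$ be the signed distance to $\partial U$. For $x\in\partial U$, let $y_x$ be the signed arclength from $x$ to the nearest point of $\partial U$. This time put
\[
a_x=c_0\,\chi(t^{-2}y_x^2)\,\chi\big(100\,t^{-2}y^2/R^2\big),\qquad c_0^{-1}=\int_{\mathbb R}\chi(s^2)\,ds .
\]
In scaled coordinates $a_x$ is again smooth and invariant under $(t,u)\mapsto(-t,-u)$. The function $a=t^{-1}\int_{\partial U}a_x\,dx$ equals $1$ within distance $tR/20$ of $\partial U$.

The total number of zeros is constant, so $\ncal_k^U$ may be replaced by $-\ncal_k^{U^c}$ in any argument of a cumulant. By Lemma \ref{cluster}, the part $(Z_k,(1-a)1_U)$ of the first argument thus contributes $O(k^{-\infty})$. Another application of that lemma gives
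\[
t\,\kappa_n(\ncal_k^U)=\int_{\partial U}\kappa_n\big((Z_k,a_x1_U),(Z_k,\chi_R1_U),\dots,(Z_k,\chi_R1_U)\big)\,dx+O(k^{-\infty}).
\]
The same formula holds for $U^c$.

At $x\in\partial U$, complexify a Taylor polynomial of the arclength parametrization of $\partial U$. This gives a holomorphic coordinate in which $U$ agrees with the upper half-plane to any prescribed order at $x$. If this order and $A$ are large, we may replace $1_U$ in the last formula by $\vartheta(k_0^A\operatorname{Im}u)$, with error $O(k_0^{-N-1})$. Here $\vartheta$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Likewise we may replace $1_{U^c}$ by $\vartheta(-k_0^A\operatorname{Im}u)$. These factors do not depend on $t$.

Lemma \ref{local} now gives a polynomial $P$ such that, up to $O(k_0^{-N/2-1/4})$,
\[
t\,\kappa_n(\ncal_k^U)=P(t),\qquad t\,\kappa_n(\ncal_k^{U^c})=P(-t).
\]
Since $\kappa_n(\ncal_k^U)=(-1)^n\kappa_n(\ncal_k^{U^c})$, we may replace $P(t)$ by $\frac12(P(t)+(-1)^nP(-t))$. Lemma \ref{dyadic} completes the proof.
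\end{proof}

\section{Remarks}

If $\om$ is flat, then $\bcal_l=\mathfrak h/16$ for all $l$. For the volume statistic, $B_1$ is then positive in every codimension unless $\partial U$ is totally geodesic.

One case is left open: cumulants of order $n\ge3$ of the volume or number of zeros in a domain, when $m\ge2$. The proof of Theorem \ref{cumulants}(ii) flattens $\partial U$ to high order by a holomorphic change of coordinates, and in higher dimensions the Levi form obstructs this. We do not know whether these cumulants have expansions in powers of $k^{-1/2}$.

\end{document}
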